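\documentclass{article}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\newcommand{\RCA}{\mathsf{RCA}}
\newcommand{\WKL}{\mathsf{WKL}}
\newcommand{\RT}{\mathsf{RT}}
\newcommand{\ART}{\mathsf{ART}}
\newcommand{\MRT}{\mathsf{MRT}}
\newcommand{\FS}{\mathsf{FS}}
\newcommand{\TS}{\mathsf{TS}}
\newcommand{\RRT}{\mathsf{RRT}}
\newcommand{\HB}{\mathsf{HB}}
\newcommand{\BS}{\mathsf{B}\Sigma}
\newcommand{\IS}{\mathsf{I}\Sigma}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\Gc}{\mathcal{G}}
\newcommand{\Uc}{\mathcal{U}}
\newcommand{\card}{\operatorname{card}}
\newcommand{\prof}{\operatorname{prof}}
\newcommand{\tg}{\operatorname{tag}}
\newcommand{\uh}{{\upharpoonright}}

\newtheorem*{statement}{Statement}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{maintheorem}[theorem]{Main Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
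\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}

\title{The first-order part of the achromatic Ramsey theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We determine the first-order part of the achromatic Ramsey theorem, which states that for every~$n$ there is some~$\ell$ such that every finite coloring of $[\NN]^n$ takes at most $\ell$ values on some infinite set. It is axiomatized by $\IS_1$ together with a Helly-type weakening of the bounding scheme. We also prove that the achromatic, free set, thin set and rainbow Ramsey theorems, in all dimensions at once, are $\Pi^1_1$-conservative over $\RCA_0 + \BS^0_2 + \neg\IS^0_2$. Both results rest on one finite partition theorem.
\end{abstract}

\section{Introduction}

Ramsey's theorem for triples is equivalent to arithmetic comprehension~\cite{jockusch,simpson}, so its first-order part is Peano arithmetic. The first-order part of Ramsey's theorem for pairs ($\RT^2_2$) was much harder to identify. Hirst~\cite{hirst} showed that $\RT^2_2$ implies $\BS^0_2$, and Cholak, Jockusch and Slaman~\cite{cjs} that it is $\Pi^1_1$-conservative over $\RCA_0 + \IS^0_2$. This left the models of $\BS^0_2 + \neg\IS^0_2$ to be understood.

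The $\alpha$-largeness of Ketonen and Solovay~\cite{ks} became one of the main tools for this problem. Patey and Yokoyama~\cite{py} used it to obtain $\forall\Pi^0_3$-conservation over $\RCA_0$, and Le Hou\'erou, Patey and Yokoyama~\cite{lpy} to obtain $\forall\Pi^0_4$-conservation over $\RCA_0 + \BS^0_2$. The underlying bounds were made explicit by Ko{\l}odziejczyk and Yokoyama~\cite{ky} and nearly optimal by Le Hou\'erou and Patey~\cite{lp}. These conservation proofs replace a model by one of its cuts, and only preserve sentences of limited complexity. Full $\Pi^1_1$-conservation over $\RCA_0 + \BS^0_2$ was recently proved by Hwang for $\RT^2_2$ (see~\cite[Section 1.1]{ovw}), and by Patey~\cite{ovw} for the Ordered Variable Word theorem.

Several consequences of Ramsey's theorem stay below arithmetic comprehension in every dimension. The main examples are Friedman's free set and thin set theorems ($\FS$ and $\TS$, see~\cite{cghj}), the rainbow Ramsey theorem ($\RRT$, see~\cite{cm}) and the achromatic Ramsey theorem ($\ART$). Their computability-theoretic weakness was discovered by Wang~\cite{wang}, with optimal bounds due to Cholak and Patey~\cite{cp}. Much less is known about their first-order parts. Miyata and Yokoyama~\cite{my} recently derived bounding principles from the versions of $\ART$ in which the number~$\ell$ of allowed colors is fixed in advance.

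In this article, we prove $\Pi^1_1$-conservation theorems for these four statements. In each of them the dimension~$n$ is quantified inside the theory, and so is $\ell$ in~$\ART$. Our first theorem treats, in all dimensions, the class of models which was the obstacle for pairs.

\begin{maintheorem}\label{main:bounding}
Every countable topped model of $\RCA_0 + \BS^0_2 + \neg\IS^0_2$ extends, without changing its first-order part, to a model of $\WKL_0 + \BS^0_2 + \ART + \FS + \TS + \RRT$. Hence these statements are jointly $\Pi^1_1$-conservative over $\RCA_0 + \BS^0_2 + \neg\IS^0_2$.
\end{maintheorem}

The hypothesis $\neg\IS^0_2$ cannot be dropped, since $\ART$ has first-order consequences beyond each~$\IS_m$. Our second theorem identifies all of them. Given an arithmetic formula $\varphi(x,y,z)$, possibly with set parameters, and a finite set~$S$, write $\mathrm{Bd}_\varphi(S,z)$ for $\exists d\, \forall x \in S\, \exists y < d\ \varphi(x,y,z)$. The \emph{Helly bounding scheme} $\HB$ consists of the universal closures of the formulas
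$$
\exists \ell\ \forall z\, \forall k\ \Big[\ \forall S \subseteq [0,k)\ \big(\card S \leq \ell \to \mathrm{Bd}_\varphi(S,z)\big)\ \to\ \mathrm{Bd}_\varphi([0,k),z)\ \Big].
$$
Requiring $\ell = 1$ gives the usual bounding scheme, hence Peano arithmetic.

\begin{maintheorem}\label{main:helly}
$\RCA_0 + \ART$ proves $\HB$, and $\WKL_0 + \ART + \FS + \TS + \RRT$ is $\Pi^1_1$-conservative over $\RCA_0 + \HB$. The first-order part of $\RCA_0 + \ART$ is axiomatized by $\IS_1$ and the first-order instances of~$\HB$.
\end{maintheorem}

Thus, allowing $\ell$ colors in Ramsey's theorem corresponds to testing sets of size~$\ell$ in the bounding scheme. The resulting fragment of Peano arithmetic follows from $\BS_m + \neg\IS_m$ for every $m \geq 2$, but from no~$\IS_m$ (Corollary~\ref{cor:fragment}). For $\FS$, $\TS$ and $\RRT$ taken alone over~$\RCA_0$, Main Theorem~\ref{main:helly} gives an upper bound, and we do not know whether it is attained.

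Both proofs use the first-jump control of Cholak, Jockusch and Slaman~\cite{cjs}, with requirements grouped in blocks as in~\cite{csy,ovw}. Asking for witnesses which survive every coloring goes back to Seetapun~\cite{seetapun}, and our induction on the dimension is inspired by Wang~\cite{wang}. The new ingredient is a finite partition theorem which decides a whole block of $\Sigma^0_1$-formulas in one step, in any dimension. We know Hwang's work only through~\cite{ovw}, and claim no priority for the one-dimensional case of the minimal-cost argument in Lemma~\ref{lem:optimal}.

Section~\ref{sec:markings} introduces a common strengthening of the four statements and proves the partition theorem. Main Theorem~\ref{main:bounding} is deduced in Section~\ref{sec:bounding}, and Main Theorem~\ref{main:helly} in Section~\ref{sec:helly}.

\section{Ramsey's theorem up to markings}\label{sec:markings}

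We identify $k$ with $[0,k)$ and finite sets with their binary codes. We write $[X]^{\leq n}$ for the collection of non-empty subsets of~$X$ with at most $n$ elements, and $F < G$ if every element of $F$ is below every element of~$G$.

\begin{definition}
A \emph{$p$-marking} of a set~$H$ gives each $x \in H$ a \emph{tag} and a \emph{level}, both smaller than~$p$. For $x < y$ in~$H$, let $\delta(x,y)$ be the greatest level of an element of $H \cap [x,y)$. The \emph{profile} of $w = \{x_0 < \dots < x_r\} \subseteq H$ is
$$
\prof(w) = \big(\tg(x_0), \delta(x_0,x_1), \tg(x_1), \dots, \delta(x_{r-1},x_r), \tg(x_r)\big).
$$
A \emph{$p$-profile on $r+1$ points} is any sequence of $2r+1$ numbers below~$p$. A coloring of $n$-element sets is \emph{canonical} on a marked set~$H$ if any two members of $[H]^n$ with the same profile have the same color.
\end{definition}

For $p = 1$, this is homogeneity. In general, one can picture $H$ as the set of leaves of a tree of height~$p$, like the tree of blocks of an $\omega^p$-large set, with $\delta(x,y)$ recording the height at which $x$ and $y$ separate.

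\begin{statement}[Marked Ramsey theorem]
$\MRT$: There is some~$p$ such that for all $n,k \geq 1$, every coloring $f : [\NN]^n \to k$ is canonical on some infinite $p$-marked set.
\end{statement}

Truncating a marked set does not change profiles. So over~$\WKL_0$, it suffices to find an infinite set each of whose finite initial segments has a $p$-marking on which $f$ is canonical.

\subsection{Combinatorial theorems}

The four statements of the introduction are the following.

\begin{statement}[Achromatic Ramsey theorem]
$\ART$: For every~$n$ there is some~$\ell$ such that for every~$k$ and every $f : [\NN]^n \to k$, there is an infinite set~$H$ such that $f$ takes at most $\ell$ values on~$[H]^n$.
\end{statement}

\begin{statement}[Thin set theorem]
$\TS$: For every~$n$ and $f : [\NN]^n \to \NN$, there is an infinite set~$H$ such that $f$ omits some value on~$[H]^n$.
\end{statement}

\begin{statement}[Free set theorem]
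$\FS$: For every~$n$ and $f : [\NN]^n \to \NN$, there is an infinite set~$H$ such that $f(w) \notin H \setminus w$ for all $w \in [H]^n$.
\end{statement}

\begin{statement}[Rainbow Ramsey theorem]
$\RRT$: For all $n,m$ and every $f : [\NN]^n \to \NN$ taking each value fewer than $m$ times, there is an infinite set~$H$ such that $f$ is injective on~$[H]^n$.
\end{statement}

\begin{lemma}[$\RCA_0$]\label{lem:twins}
Let $H$ be an infinite $p$-marked set and $m \geq 2$. There is an infinite sequence $E_0 < E_1 < \cdots$ of $m$-element subsets of~$H$ such that, for $i_0 < \dots < i_r$, all tuples in $E_{i_0} \times \dots \times E_{i_r}$ have the same profile.
\end{lemma}
\begin{proof}
Cut $H$ into consecutive groups of $mp$ elements, and gather them into consecutive batches of $2p+1$ groups. The \emph{width} of a group~$D$ is $\delta(\min D, \max D)$. In the $i$th batch, some three groups have the same width. Let $D_i$ be the middle one, and let $E_i$ consist of $m$ elements of $D_i$ with the same tag.

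For $i < j$, there are groups between $D_i$ and $D_j$ having the width of~$D_i$ and the width of~$D_j$. So $\delta(x,y) = \delta(\max D_i, \min D_j)$ for all $x \in D_i$ and $y \in D_j$.
\end{proof}

\begin{proposition}\label{prop:consequences}
$\RCA_0 + \MRT$ proves $\ART$, $\TS$, $\FS$ and $\RRT$.
\end{proposition}
\begin{proof}
Counting profiles gives $\ART$ with $\ell = p^{2n-1}$. For $\TS$, apply this to the coloring $\min(f,\ell)$, which has $\ell+1$ colors.

For $\FS$, color $w = \{x_0 < \dots < x_n\}$ by $\{ i : f(w \setminus \{x_i\}) = x_i \}$. Apply $\MRT$ and Lemma~\ref{lem:twins} with $m = 2$, and let $H = \{\min E_i : i \in \NN\}$. If $w \subseteq H$ and $f(w \setminus \{x_i\}) = x_i$, then $f(w \setminus \{x_i\})$ also equals the other element of the block of~$x_i$, which is absurd. So $H$ is free.

For $\RRT$, color each $2n$-element set by the pattern of equalities between the $f$-values of its $n$-element subsets. Define $H$ in the same way, using blocks of size~$m$. Suppose $f(u) = f(v)$ for distinct $u,v \in [H]^n$. Extend $u \cup v$ to a $2n$-element subset of~$H$, and let some $x \in u \setminus v$ vary in its block. This yields $m$ distinct sets of color $f(v)$, a contradiction.
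\end{proof}

\subsection{Tables and guards}

The rest of this section concerns finite objects, and is carried out in~$\IS_1$. A \emph{coloring on~$s$} is a function defined on all subsets of $[0,s)$. We shall build sets block by block, and a table describes what a block needs to know about the later ones.

\begin{definition}
An \emph{$(m,p)$-table} is a function $T$ with values below~$m$, defined on the pairs $(u,\pi)$ where $u \subseteq [0,m)$ and $\pi$ is a $p$-profile on at most $m$ points. Let $f$ be a coloring on~$s$. A set $G \subseteq [m,s)$ \emph{obeys $T$ for~$f$} if it has a $p$-marking such that
$$
f(u \cup w) = T(u,\prof(w)) \qquad \text{for all } u \subseteq [0,m) \text{ and } w \in [G]^{\leq m}.
$$
\end{definition}

The empty set obeys every table. If $m' \leq m$ and $\phi : m \to m'$, then $\phi \circ T$ restricts to an $(m',p)$-table, and every set obeying $T$ for~$f$ obeys this table for $\phi \circ f$.

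\begin{lemma}\label{lem:merge}
From $(m,p)$-tables $T_0, \dots, T_{\ell-1}$ one can compute an $(m,\ell p)$-table, called their \emph{merge}, which is obeyed for~$f$ by every set obeying some~$T_i$ for~$f$.
\end{lemma}
\begin{proof}
If $\pi'$ is obtained from a $p$-profile~$\pi$ by adding $ip$ to each tag, send $(u,\pi')$ to $T_i(u,\pi)$. Send all other pairs to~$0$.
\end{proof}

Fix a predicate $\theta(e,\sigma)$ of a number and a finite set which is \emph{persistent}: if $\theta(e,\sigma)$ and $\sigma < F$, then $\theta(e,\sigma \cup F)$. In the applications, it says that $\sigma$ witnesses the $e$th $\Sigma^0_1$-formula.

\begin{definition}
Let $p \geq 2$ and $2 \leq a < c \leq s$. A \emph{$p$-guard on $(a,c,s)$} consists of a coloring $h$ on~$s$ and a map~$R$. The input of $R$ is a $(c,p)$-table~$T$ together with a coloring $f^-$ on~$c$ with values below~$a$. Its output is an $(a,3p)$-table $T^-$ together with sets $F_\sigma$, for $\sigma \subseteq [0,a)$, such that $a \in F_\sigma \subseteq [a,c)$.

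We require the following whenever $f$ is a coloring on~$s$ with values below~$a$ extending~$f^-$, $G \subseteq [c,s)$ obeys $T$ for $f + ah$, and $\sigma \subseteq [0,a)$:
\begin{itemize}
\item[(G1)] $F_\sigma \cup G$ obeys $T^-$ for~$f$;
\item[(G2)] for every $e \leq a$, if $\theta(e,\sigma \cup F_\sigma \cup G)$ then $\theta(e,\sigma \cup F_\sigma)$.
\end{itemize}
\end{definition}

So the block $F_\sigma$ decides all the formulas $e \leq a$, provided that the later blocks behave well for one more coloring~$h$. The price is a factor~$3$ in the size of the marking, independently of~$a$. Note that $T^-$ does not depend on~$\sigma$. If $c \leq s' \leq s$, restricting $h$ turns a guard on $(a,c,s)$ into a guard on $(a,c,s')$.

\subsection{Partition theorem}

Guards exist as soon as a certain bounded quantity has stopped growing.

\begin{theorem}[$\IS_1$]\label{thm:partition}
There are primitive recursive functions $N(a,p) \geq 1$, $B(a,p)$ and $V(a,p,s)$, the last one also depending on the values $\theta(e,\sigma)$ for $e \leq a$ and $\sigma \subseteq [0,s)$, such that for $a,p \geq 2$:
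\begin{itemize}
\item[(1)] $V(a,p,s)$ is non-decreasing in~$s$ and at most $B(a,p)$;
\item[(2)] if $a < c \leq s$ and $V(a,p,c) = V(a,p,s)$, then there is a $p$-guard $(R,h)$ on $(a,c,s)$ such that $h$ has values below $N(a,p)$.
\end{itemize}
\end{theorem}

Fix $a$ and~$p$. Let $\Pi$ be the set of $(p+1)$-profiles on at most $a$ points, and $P = \card \Pi$. A \emph{family} is a finite collection of $(p+1)$-marked finite subsets of $(a,\infty)$ which contains the empty set. Let $\Uc(s)$ be the family of all $(p+1)$-marked subsets of $(a,s)$. Given a coloring $g$ of the non-empty sets of size at most~$n$ and a function $\chi$ on~$\Pi$, let
$$
\Cc[g,\chi] = \{ F \in \Cc : g(w) = \chi(\prof(w)) \text{ for all } w \in [F]^{\leq n} \}.
$$

We define numbers $B_n, K_n$ and a \emph{score} $v_n(\Cc) \leq B_n$ on families, for $n = a, a-1, \dots, 0$. First,
$$
v_a(\Cc) = \sum_{\sigma \subseteq [0,a]} \max_{F \in \Cc}\ \card\{ e \leq a : \theta(e,\sigma \cup F) \},
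$$
with $B_a = (a+1)2^{a+1}$ and $K_a = a^{2^{a+1}(P+1)}$.

Suppose $v_n, B_n, K_n$ are defined. An \emph{$n$-coloring} is a coloring of the non-empty sets of size at most~$n$ with $K_n$ colors. Let $m_n = K_n^P$ be the number of functions $\chi : \Pi \to K_n$. An \emph{$n$-tree} is a finite tree in which every internal node~$\nu$ carries an $n$-coloring~$h_\nu$ and has one child for each such~$\chi$. For a leaf~$\lambda$, let $\Cc^\lambda$ be obtained from~$\Cc$ by applying $[h_\nu,\chi]$ for each edge $(\nu,\chi)$ on the way to~$\lambda$. The \emph{cost} of the tree for~$\Cc$ is
$$
\sum_{\lambda} (m_n+1)^{v_n(\Cc^\lambda)}.
$$
For $n \geq 1$, let $v_{n-1}(\Cc)$ be the least cost of an $n$-tree for~$\Cc$, and let
$$
B_{n-1} = (m_n+1)^{B_n}, \qquad K_{n-1} = K_n^{P B_{n-1}}.
$$

The one-node tree shows that $v_{n-1}(\Cc) \leq B_{n-1}$. So a tree of least cost has at most $B_{n-1}$ leaves, and fewer internal nodes. Only the colors of subsets of members of~$\Cc$ matter, so the scores are primitive recursive. By downward induction on~$n$, they are monotone under inclusion. We set $V(a,p,s) = v_0(\Uc(s))$ and $B(a,p) = B_0$, which gives~(1).

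\begin{lemma}\label{lem:optimal}
Let $1 \leq n \leq a$, and let $\Dc \subseteq \Cc$ be families with $v_{n-1}(\Dc) = v_{n-1}(\Cc)$. Fix an $n$-tree of least cost for~$\Cc$. For every leaf~$\lambda$ and every $n$-coloring~$g$, there is some~$\chi$ such that $v_n(\Dc^\lambda[g,\chi]) = v_n(\Cc^\lambda)$.
\end{lemma}
\begin{proof}
Let $v = v_n(\Cc^\lambda)$, and suppose $v_n(\Dc^\lambda[g,\chi]) < v$ for every~$\chi$. Turn $\lambda$ into an internal node carrying~$g$. In the cost of the new tree for~$\Dc$, the children of~$\lambda$ contribute at most $m_n(m_n+1)^{v-1} < (m_n+1)^v$. The other leaves contribute no more than they did for~$\Cc$. So $v_{n-1}(\Dc) < v_{n-1}(\Cc)$, a contradiction.
\end{proof}

Now assume $a < c \leq s$ and $v_0(\Uc(c)) = v_0(\Uc(s))$. We define lists of families $\mathfrak{L}_0, \dots, \mathfrak{L}_a$. The list $\mathfrak{L}_0$ contains only $\Uc(s)$. For each $\Cc$ in $\mathfrak{L}_{n-1}$, fix an $n$-tree of least cost for~$\Cc$, and put all the families $\Cc^\lambda$ in~$\mathfrak{L}_n$. Then $\mathfrak{L}_n$ has length at most $B_0 \cdots B_{n-1}$.

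Let $h(w)$ code the values $h_\nu(w)$ for all internal nodes~$\nu$ of all these trees, undefined values being read as~$0$. This requires at most
$$
N(a,p) = \prod_{n=1}^{a} K_n^{B_0 \cdots B_{n-1}}
$$
colors.

Fix a $(c,p)$-table~$T$. Let $T_\nu(u,\pi)$ be the $\nu$-component of $\lfloor T(u,\pi)/a \rfloor$, or $0$ if this number is not a code. Let $\Gc$ be the collection of all $p$-marked sets $G \subseteq [c,s)$ such that
$$
h_\nu(u \cup w) = T_\nu(u,\prof(w)) \qquad \text{for all } \nu,\ u \subseteq [0,c) \text{ and } w \in [G]^{\leq a}.
$$
For $F \in \Uc(c)$ and $G \in \Gc$, let $F * G$ be $F \cup G$ with the same marks, except that $\max F$ receives level~$p$ if $F \neq \emptyset$. For non-empty $u \subseteq F$ and $w \subseteq G$, the profile of $u \cup w$ in $F*G$ is the concatenation $(\prof(u),p,\prof(w))$.

\begin{lemma}\label{lem:absorb}
For every $n \leq a$, there is some $\Cc$ in $\mathfrak{L}_n$ with the following property. For every $n$-coloring~$g$, there is a family $\Dc \subseteq \Cc \cap \Uc(c)$ such that
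\begin{itemize}
\item[(i)] $v_n(\Dc) = v_n(\Cc)$;
\item[(ii)] $\Dc = \Dc[g,\chi]$ for some~$\chi$;
\item[(iii)] $F * G \in \Cc$ for all $F \in \Dc$ and $G \in \Gc$.
\end{itemize}
\end{lemma}
\begin{proof}
By induction on~$n$. For $n = 0$, take $\Cc = \Uc(s)$ and $\Dc = \Uc(c)$.

Suppose $\Cc$ works for $n-1$, and consider the $n$-tree fixed for~$\Cc$. For $u \in [(a,c)]^{\leq n-1}$, let $g'(u)$ list the values $T_\nu(u,\pi)$, where $\nu$ is an internal node of this tree and $\pi \in \Pi$ is a $p$-profile. There are at most $K_n^{PB_{n-1}} = K_{n-1}$ such lists. Let $\Dc$ and $\chi'$ be given by the induction hypothesis for~$g'$.

For each internal node~$\nu$, define $\chi_\nu : \Pi \to K_n$ as follows. If $\pi$ is a $p$-profile, let
$$
\chi_\nu(\pi) = T_\nu(\emptyset,\pi), \qquad \chi_\nu(\pi',p,\pi) = \text{the $(\nu,\pi)$-entry of } \chi'(\pi').
$$
Let $\chi_\nu$ be $0$ elsewhere. This is unambiguous, because $p$ does not occur in a $p$-profile. Following the edge $\chi_\nu$ at each node~$\nu$ leads from the root to a leaf~$\lambda$. We show that $\Cc^\lambda$ works for~$n$.

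Given~$g$, Lemma~\ref{lem:optimal} provides $\chi$ such that $\Dc^\lambda[g,\chi]$ satisfies (i) and~(ii). For~(iii), let $F \in \Dc^\lambda$ and $G \in \Gc$. We know that $F * G \in \Cc$. Let $\nu$ be a node on the way to~$\lambda$, and let $u \subseteq F$ and $w \subseteq G$ with $1 \leq \card(u \cup w) \leq n$. We need $h_\nu(u \cup w) = \chi_\nu(\prof(u \cup w))$. If $w = \emptyset$, this holds since $F \in \Dc^\lambda$. If $u = \emptyset$, it holds since $G \in \Gc$. Otherwise $\card u \leq n-1$, so $g'(u) = \chi'(\prof(u))$ and
\[
h_\nu(u \cup w) = T_\nu(u,\prof(w)) = \chi_\nu(\prof(u),p,\prof(w)). \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:partition}]
It remains to define $R(T,f^-)$. For $w \in [(a,c)]^{\leq a}$, let $g(w)$ list the values $f^-(u \cup w)$ and $T(u \cup w,\pi) \bmod a$, for all $u \subseteq [0,a]$ and all $p$-profiles $\pi \in \Pi$. This uses at most $K_a$ colors. Let $\Cc$, $\Dc$ and $\chi$ be given by Lemma~\ref{lem:absorb} for $n = a$.

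For $\sigma \subseteq [0,a)$, choose $E_\sigma \in \Dc$ maximizing $\card\{e \leq a : \theta(e,\sigma \cup \{a\} \cup E_\sigma)\}$, and let $F_\sigma = \{a\} \cup E_\sigma$. Since $v_a(\Dc) = v_a(\Cc)$ and each summand of $v_a$ is monotone, $E_\sigma$ also attains the maximum over~$\Cc$.

Suppose $G$ obeys $T$ for $f + ah$, and give it a marking witnessing this. Then $G \in \Gc$, so $E_\sigma * G \in \Cc$. Thus adding~$G$ does not increase the number of $e \leq a$ which are satisfied. By persistence, (G2) holds.

For (G1), keep the marks of~$G$, add $p$ to the tags of~$E_\sigma$, and give $a$ the tag $2p+1$ and the level~$0$. This is a $3p$-marking of $F_\sigma \cup G$. Split $w \in [F_\sigma \cup G]^{\leq a}$ into $w_0 \subseteq \{a\}$, $w_1 \subseteq E_\sigma$ and $w_2 \subseteq G$. The profile of~$w$ determines which of these are empty, and the original profiles $\pi_1$ and $\pi_2$ of $w_1$ and~$w_2$ when they are not. For $u \subseteq [0,a)$,
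$$
f(u \cup w) = \begin{cases}
f^-(u \cup w_0) & \text{if } w_1 = w_2 = \emptyset,\\
T(u \cup w_0,\pi_2) \bmod a & \text{if } w_1 = \emptyset \neq w_2,\\
\text{the corresponding entry of } \chi(\pi_1) & \text{if } w_1 \neq \emptyset.
\end{cases}
$$
This defines a table $T^-$ which does not depend on $\sigma$, on $G$, or on the extension~$f$ of~$f^-$.

All the objects above have codes bounded by primitive recursive functions of $p$ and~$s$, so the inductions are available in~$\IS_1$.
\end{proof}

From now on, the coloring $h$ of a guard is always required to have values below $N(a,p)$.

\section{Conservation over $\Sigma^0_2$-bounding}\label{sec:bounding}

Given a binary string~$\rho$, let $\Theta(e,\rho)$ say that the $e$th oracle machine halts in fewer than $|\rho|$ steps with oracle~$\rho$. The jump $X' = \{ e : \exists s\ \Theta(e,X \uh s) \}$ is a universal $\Sigma_1(X)$-set. For a finite set~$\sigma$, let
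$$
\theta_X(e,\sigma) \quad\text{mean}\quad \sigma \neq \emptyset \text{ and } \Theta(e,(X \oplus \sigma) \uh \max \sigma).
$$
This predicate is persistent.

A model is \emph{topped} by~$A$ if its sets are the $\Delta_1(A)$-definable ones. The theory $\RCA_0^*$ is $\RCA_0$ with $\Sigma^0_1$-induction replaced by $\Delta^0_1$-induction and exponentiation. We use the following standard facts, for which see also~\cite[Section 1]{fkwy} and~\cite[Section 2]{ovw}.

\begin{proposition}\label{prop:facts}
Let $M$ be countable.
\begin{itemize}
\item[(1)] If $(M,A) \models \BS_2(A)$, the $\Delta_2(A)$-sets form a model of $\RCA_0^*$. If moreover $\IS_2(A)$ fails, then there are some $b \in M$ and an unbounded $\Delta_2(A)$-set all of whose bounded initial segments have fewer than $b$ elements.
\item[(2)] If $X$ and $X'$ belong to a model of $\RCA_0^*$ on~$M$, then $(M,X) \models \BS_2(X)$.
\item[(3)] (Simpson and Smith~\cite{ss}) Every infinite binary tree in a countable model of $\RCA_0^*$ on~$M$ has a path in a larger model of $\RCA_0^*$ on~$M$.
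\item[(4)] (H\'ajek~\cite{hajek}) If $(M,A) \models \BS_2(A)$, every infinite $\Delta_1(A)$ binary tree has a path~$Y$ such that $(M,A \oplus Y) \models \BS_2(A \oplus Y)$.
\end{itemize}
\end{proposition}

When $\Sigma_2$-induction fails, fewer than $b$ blocks are enough to exhaust the model. We can therefore afford a factor~$3$ for each block.

\begin{proposition}\label{prop:one-step}
Let $(M,A) \models \BS_2(A)$ be countable, and let $\Gamma$ be an unbounded $\Delta_2(A)$-set whose bounded initial segments have fewer than $b$ elements. Let $n,k \in M$ and let $f : [M]^n \to k$ be $\Delta_1(A)$. Then there is an unbounded set~$G$ such that $(M,A \oplus G) \models \BS_2(A \oplus G)$, and every bounded initial segment of~$G$ has a $3^b$-marking on which $f$ is canonical.
\end{proposition}
\begin{proof}
Work in the model of $\RCA_0^*$ formed by the $\Delta_2(A)$-sets. Take $\theta = \theta_A$ and $p_j = 3^{b-j}$. Let $a_0 = \max(n,k,2)$. Let $a_{j+1}$ be the least $c > a_j N(a_j,p_{j+1})$ such that $\card(\Gamma \cap [0,c)) > j$ and $V(a_j,p_{j+1},\cdot)$ is constant from $c$ on.

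This last function is eventually constant by $\IS_1(A)$. So the set~$J$ of those~$j$ for which $a_j$ is defined is closed under successor, and it is bounded by~$b$. The graph of $j \mapsto a_j$ is $\Delta_2(A)$. If the $a_j$ were bounded, then $J$ would be a proper $\Delta_2(A)$-cut, which is impossible. So they are cofinal.

We claim that for each $t \in J$ there is an $M$-finite set $\sigma \subseteq [0,a_t)$ such that
\begin{itemize}
\item[(a)] $a_j \in \sigma$ for all $j < t$;
\item[(b)] $f$ is canonical on some $3^b$-marking of~$\sigma$;
\item[(c)] if $j < t$, $e \leq a_j$ and $\theta(e,\sigma)$, then $\theta(e,\sigma \cap [0,a_{j+1}))$.
\end{itemize}
By Theorem~\ref{thm:partition}, choose a $p_{j+1}$-guard $(R_j,h_j)$ on $(a_j,a_{j+1},a_t)$ for each $j < t$. Extend $f$ by~$0$ to a coloring $f_0$ on~$a_t$, and let $f_{j+1} = f_j + a_jh_j$. Then $f_j$ has values below~$a_j$.

Let $T_t$ be any $(a_t,p_t)$-table. For $j = t-1, \dots, 0$, apply $R_j$ to $T_{j+1}$ and the restriction of~$f_j$, to obtain an $(a_j,p_j)$-table~$T_j$ and sets~$F^j_\tau$. Then let $\sigma_0 = \emptyset$ and $\sigma_{j+1} = \sigma_j \cup F^j_{\sigma_j}$. By (G1) and downward induction, $\sigma_t \setminus \sigma_j$ obeys $T_j$ for~$f_j$. Hence $\sigma = \sigma_t$ satisfies (a) and~(b), and it satisfies (c) by~(G2).

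Properties (a)--(c) pass from $\sigma$ to $\sigma \cap [0,a_{t'})$ for $t' \leq t$. So the characteristic strings of these sets generate an infinite $\Delta_2(A)$ binary tree. By Proposition~\ref{prop:facts}(3), it has a path~$G$ in a larger model of~$\RCA_0^*$. By (a), $G$ is unbounded. By (c), whenever $e \leq a_j$,
$$
e \in (A \oplus G)' \iff \theta(e, G \cap [0,a_{j+1})).
$$
So $(A \oplus G)'$ belongs to that model, and Proposition~\ref{prop:facts}(2) applies.
\end{proof}

\begin{proof}[Proof of Main Theorem~\ref{main:bounding}]
Let the model be topped by~$A_0$, and fix $\Gamma$ and $b$ by Proposition~\ref{prop:facts}(1). Alternate Propositions~\ref{prop:one-step} and~\ref{prop:facts}(4) to build a chain of length~$\omega$ of topped models of $\RCA_0 + \BS^0_2$, treating every coloring and every infinite binary tree which appears. The same $\Gamma$ and $b$ serve at each step. The union satisfies $\WKL_0 + \BS^0_2$, and satisfies $\MRT$ with $p = 3^b$. Now apply Proposition~\ref{prop:consequences}.

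For conservation, suppose a $\Pi^1_1$-sentence fails in a countable model of $\RCA_0 + \BS^0_2 + \neg\IS^0_2$. Let $A_0$ be the join of a counterexample and of a set for which $\Sigma_2$-induction fails. Both failures persist in the extension of the model topped by~$A_0$.
\end{proof}

\section{Conservation over Helly bounding}\label{sec:helly}

\subsection{Lower bound}

Without bounding, an arithmetic formula cannot in general be evaluated by restricting its quantifiers to the elements of a sparse set. However, $\ART$ provides a way to certify that it has the same truth value at two points.

\begin{lemma}\label{lem:determine}
For every arithmetic formula $\varphi(x)$, possibly with parameters, $\RCA_0 + \ART$ proves the following. There are $n,r \geq 1$ and a function $D : \NN \times [\NN]^n \to r$ such that $\varphi(x) \leftrightarrow \varphi(x')$ whenever $D(x,\cdot)$ and $D(x',\cdot)$ agree on $[H]^n$ for some infinite set~$H$.
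\end{lemma}
\begin{proof}
By external induction on a prenex form. If $\varphi$ is bounded, let $n = 1$ and let $D(x,w)$ be the truth value of $\varphi(x)$. A function which works for~$\varphi$ also works for~$\neg\varphi$.

Suppose $\varphi(x)$ is $\exists y\, \psi(\langle x,y \rangle)$, and $n,r,D$ work for~$\psi$. Let $\ell$ be given by $\ART$ in dimension~$n$, and let $m = \ell n$. For $b < t_0 < \dots < t_{m-1}$, let $D^+(x,\{b,t_0,\dots,t_{m-1}\})$ be the set of the maps
$$
J \in [m]^n \ \longmapsto\ D(\langle x,y \rangle, \{t_i : i \in J\}),
$$
where $y$ ranges below~$b$. The number of possible values is bounded in terms of $m$, $n$ and~$r$.

Assume that $D^+(x,\cdot)$ and $D^+(x',\cdot)$ agree on an infinite set~$H$, and that $\psi(\langle x,y \rangle)$ holds. Pick $b \in H$ above~$y$. Color each $w \in [H]^n$ by the list of the values $D(\langle x,y' \rangle,w)$ and $D(\langle x',y' \rangle,w)$ for $y' < b$. There is an infinite set $H' \subseteq H \setminus [0,b]$ on which at most $\ell$ colors occur. By bounded $\Sigma^0_1$-comprehension, these colors form a finite set, so they all occur on some $t \in [H']^m$.

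Since $D^+(x,\{b\} \cup t) = D^+(x',\{b\} \cup t)$, there is $y' < b$ such that $D(\langle x,y \rangle,\cdot)$ and $D(\langle x',y' \rangle,\cdot)$ agree on~$[t]^n$. By the choice of~$t$, they agree on~$[H']^n$. So $\psi(\langle x',y' \rangle)$ holds. The converse is symmetric.
\end{proof}

\begin{proposition}\label{prop:lower}
$\RCA_0 + \ART$ proves $\HB$.
\end{proposition}
\begin{proof}
Let $n,r,D$ be given by Lemma~\ref{lem:determine} for the formula $\exists y < d\ \varphi(x,y,z)$, seen as a property of $\langle x,d,z \rangle$. Let $\ell_0$ be given by $\ART$ in dimension $n+1$, and let $\ell = r^{\ell_0}$.

Fix $z$ and~$k$. For $w \in [\NN]^n$ and $d < \min w$, color $\{d\} \cup w$ by the function $x \mapsto D(\langle x,d,z \rangle,w)$ from $k$ to~$r$. Let $H$ be an infinite set on which at most $\ell_0$ colors occur. Call $x,x' < k$ equivalent if each of these colors takes the same value at $x$ and~$x'$. There is a finite set~$S$ of at most $\ell$ representatives.

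Suppose $\mathrm{Bd}_\varphi(S,z)$ holds, with a bound~$d$ which we may take in~$H$. If $x$ is equivalent to $x' \in S$, then $D(\langle x,d,z \rangle,\cdot)$ and $D(\langle x',d,z \rangle,\cdot)$ agree on $H \setminus [0,d]$. So $d$ also bounds a witness for~$x$.
\end{proof}

\subsection{Strategies}

We turn to the upper bound. Fix a countable recursively saturated structure $(M,A)$ satisfying $\IS_1(A)$ and the instances of~$\HB$ with parameter~$A$. ``Definable'' means definable in $(M,A)$ with parameters.

By recursive saturation, a single nonstandard $\ell \in M$ witnesses all these instances. Applying $\HB$ to the formula $\forall d > y\ \neg\psi(x,d)$ gives the following, for every definable~$\psi$ and every $k \in M$.

\begin{itemize}
\item[$(*)$] If $\exists x < k\ \psi(x,d)$ holds for arbitrarily large~$d$, then there is an $M$-finite $S \subseteq [0,k)$ of size at most~$\ell$ such that $\exists x \in S\ \psi(x,d)$ holds for arbitrarily large~$d$.
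\end{itemize}

Let $p^* = (3\ell)^\ell$. We shall build sets $X^0 = A, X^1, X^2, \dots$, where the odd ones take care of weak K\"onig's lemma and the even ones of~$\MRT$. Write $X^{\leq 0} = X^0$ and $X^{\leq q+1} = X^{\leq q} \oplus X^{q+1}$. For strings $\rho^0, \dots, \rho^q$ of a common length~$L$, let $\rho^{\leq q}$ be the first $L$ bits of their join. Say that a string $\pi$ \emph{completes} a string~$\rho$ of the same length~$L$ if $\pi(\langle e,x \rangle) = i$ whenever $\langle e,x \rangle < L$ and the $e$th machine with oracle~$\rho$ outputs $i < 2$ on input~$x$ in fewer than $L$ steps. Every string has a completion, and this relation is preserved by truncation.

The compactness argument of Section~\ref{sec:bounding} is not available here. We must instead produce initial segments one after the other, against an opponent who asks for ever longer ones.

\begin{definition}
Let $r \in \omega$. An \emph{$r$-move} consists of a number~$d$ and binary strings $\rho^0, \dots, \rho^r$ of a common \emph{length} $L > d$. A sequence of $r$-moves $(d_i,\rho^0_i,\dots,\rho^r_i)$, of lengths~$L_i$, is \emph{legal} if $L_i \leq d_{i+1}$ for each~$i$, and for all $i \leq j$ and $q \leq r$:
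\begin{itemize}
\item[(L1)] $\rho^q_i$ is an initial segment of~$\rho^q_j$, and $\rho^0_i$ is one of~$A$;
\item[(L2)] if $e \leq d_i$ and $\Theta(e,\rho^{\leq q}_j)$, then $\Theta(e,\rho^{\leq q}_i)$;
\item[(L3)] if $q$ is odd, then $\rho^q_i$ completes $\rho^{\leq q-1}_i$;
\item[(L4)] if $q > 0$ is even, then $G = \{ x \geq d_i : \rho^q_j(x) = 1 \}$ is non-empty and has a $p^*$-marking such that
$$
\rho^{q-1}_j(\langle e, \langle y,w \rangle \rangle) = \rho^{q-1}_j(\langle e, \langle y,w' \rangle \rangle)
$$
whenever $e,y < d_i$, the sets $w,w' \in [G]^{\leq d_i}$ have the same profile, and both sides are defined.
\end{itemize}
\end{definition}

\begin{definition}
Let $r,t \in \omega$. An \emph{$(r,t)$-strategy} is a non-empty definable set of legal sequences of at most $t$ many $r$-moves, each move carrying an auxiliary number. It must be closed under initial segments, and each of its sequences of length less than~$t$ must have one-step extensions in it with arbitrarily large~$d$.
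\end{definition}

There is a $(0,t)$-strategy for every~$t$: play $A \uh L$, where $L$ is so large that $\Theta(e,A \uh L)$ holds for every $e \leq d$ in~$A'$. Such an~$L$ exists by $\IS_1(A)$.

We shall obtain an $(r,t)$-strategy from an $(r-1,3t+4)$-strategy, whose moves we call \emph{old}. Two observations are common to the odd and the even case.

\medskip
\emph{Regrouping.} We use the old moves in \emph{rounds} of three. A round yields one move, whose number~$d$ is that of the first old move and whose strings $\rho^0,\dots,\rho^{r-1}$ are those of the second. These moves form a legal sequence. Indeed, (L2) and (L4) follow from the same conditions for the first old move of the round, and (L1) and (L3) are clear. So only the string~$\rho^r$ has to be supplied. The old moves are stored in the auxiliary number.

\medskip
\emph{Settling.} A \emph{full play} consists of $t+1$ rounds, so one old move remains unused. A \emph{question} is a primitive recursive property $Q(y,s)$ of a number~$y$ and of the first $s$ bits of the old strings. An old move of length~$L$ \emph{settles} $Q(y,\cdot)$ if, in every full play extending it, whenever $Q(y,s)$ holds for some~$s$ at most the final length, it holds for some $s \leq L$.

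This is the case as soon as the number~$d$ of that move exceeds the index of a machine searching for such an~$s$, which spends at least $s$ steps before accepting~$s$. Indeed, the unused move can be taken long enough for this machine to halt, and then (L2) applies. So, by discarding the old moves whose $d$ is too small, we can make a move settle $Q(y,\cdot)$ for all~$y$ below any bound computed from the previous moves.

\subsection{Weak K\"onig's lemma}

The odd case is a finite form of the low basis theorem of Jockusch and Soare~\cite{js}.

\begin{lemma}\label{lem:odd}
If $r$ is odd and there is an $(r-1,3t+4)$-strategy, then there is an $(r,t)$-strategy.
\end{lemma}
\begin{proof}
Write $\rho$ for the old string $\rho^{\leq r-1}$. A string $\pi$ of length~$s$ \emph{avoids} a finite set~$E$ if it completes $\rho \uh s$, if $\Theta(e,(\rho \oplus \pi) \uh s)$ fails whenever $2e \in E$, and if $\pi(x) = 0$ whenever $2x+1 \in E$ and $x < s$. We then say that $E$ is \emph{avoidable at~$s$}. This property persists when $s$ or $E$ decreases. Let $E(m,s) \subseteq [0,m]$ be built greedily, by adding each of $0,1,\dots,m$ in turn if the set stays avoidable at~$s$.

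In each round, the first move provides~$d$. The second, of length~$L$, settles ``$E$ is not avoidable at~$s$'' for all $E \subseteq [0,2d]$. The third, of length~$L'$, settles it for all $E \subseteq [0,2L]$. For $x < L$, let $\rho^r(x) = 0$ iff $2x+1 \in E(2L,L')$.

It suffices to check legality along a full play. Let $s$ be its final length, and let $\pi$ avoid $E(2s,s)$ at~$s$. By maximality, $\pi(x) = 0$ iff $2x+1 \in E(2s,s)$. In each round $E(2L,L') = E(2L,s)$, so $\rho^r = \pi \uh L$. This gives (L1) and~(L3).

For (L2), let $e \leq d$ satisfy $\Theta(e,(\rho \oplus \pi) \uh s)$. Then $2e \notin E(2d,s)$, so $E(2d,s) \cup \{2e\}$ is not avoidable at~$s$, hence not at~$L$. Since $\pi \uh L$ avoids $E(2d,s)$, we get $\Theta(e,(\rho \oplus \pi) \uh L)$.
\end{proof}

\subsection{Marked Ramsey theorem}

In Section~\ref{sec:bounding}, each block was chosen from the table of the later blocks. Now it has to be played before that table is known. By~$(*)$, we can list $\ell$ candidates for the table in advance, and merge them.

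\begin{lemma}\label{lem:even}
If $r > 0$ is even and there is an $(r-1,3t+4)$-strategy, then there is an $(r,t)$-strategy.
\end{lemma}
\begin{proof}
Let $\theta = \theta_\rho$, where $\rho$ is the old string $\rho^{\leq r-1}$. Let $p_j = (3\ell)^{t+1-j}$, so that $3p_j \leq p^*$. Round $j \leq t$ is played as follows.
\begin{itemize}
\item The first move provides $d_j \geq 2$. Let $a_j = d_j 2^{d_j^2}$.
\item The second has length $c_j > a_jN(a_j,p_j)$. It settles ``$V(a_j,p_j,s) \geq v$'' for all $v \leq B(a_j,p_j)$.
\item The third has length~$c'_j$ greater than all codes $\langle e,\langle y,w \rangle \rangle$ with $e,y < d_j$ and $w \subseteq [0,c_j)$. For each $i \leq j$ and each $p_i$-guard on $(a_i,c_i,c_j)$, it settles ``$s \geq c_j$ and this guard does not extend to one on $(a_i,c_i,s)$''.
\end{itemize}

\emph{Guards and colorings.} Consider a full play, of final length~$s$. For each $i \leq t$, we have $V(a_i,p_i,c_i) = V(a_i,p_i,s)$. By Theorem~\ref{thm:partition}, there is a $p_i$-guard on $(a_i,c_i,s)$. Let $(R_i,h_i)$ be the lexicographically least one, comparing first~$R$ and then the values of~$h$ in the order of the binary codes of their arguments.

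For $j \geq i$, its restriction to $c_j$ is the least guard on $(a_i,c_i,c_j)$ which extends to~$s$. By settling, it is also the least one which extends to~$c'_j$. So this restriction is determined at the end of round~$j$.

Let $\gamma_j(w) < 2^{d_j^2}$ code the bits $\rho^{r-1}(\langle e,\langle y,w \rangle \rangle)$ for $e,y < d_j$, undefined bits being read as~$0$. Define colorings on~$s$ by
$$
g_{-1} = 0, \qquad f_j = g_{j-1} + d_j\gamma_j, \qquad g_j = f_j + a_jh_j.
$$
Since $c_{j-1} \leq d_j$, the values of $f_j$ are below~$a_j$ and those of $g_j$ are below~$c_j$. The restriction of $f_j$ to $c_j$ is determined at the end of round~$j$.

At that point, we can therefore apply $R_j$ to this restriction and to any $(c_j,p_j)$-table~$T$. We obtain sets $F_\sigma$ and an $(a_j,3p_j)$-table~$T^-$. If $j > 0$, then $g_{j-1} = f_j \bmod d_j$. So $T^-$ induces a $(c_{j-1},3p_j)$-table~$T^\downarrow$, obeyed for $g_{j-1}$ by every set which obeys $T^-$ for~$f_j$.

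\medskip
\emph{Forecasts.} A \emph{forecast} at the end of round~$j$ is a list~$S$ of $\ell$ many $(c_j,3p_{j+1})$-tables. By Lemma~\ref{lem:merge}, their merge $T_S$ is a $(c_j,p_j)$-table. We define \emph{viability} by external downward recursion on~$j$. At the end of round~$t$, every forecast is viable. At the end of round $j < t$, a forecast~$S$ is viable if there are ways to play round $j+1$, with $d_{j+1}$ arbitrarily large, after which some viable forecast~$S'$ satisfies $T_{S'}^\downarrow \in S$.

Since $t$ is standard, viability is a definable property of the forecast and of the rounds played so far. A viable forecast always exists. This follows from~$(*)$ by downward induction on~$j$, because the $(c_j,3p_{j+1})$-tables form an $M$-finite set which is known at the end of round~$j$.

\medskip
\emph{The strategy.} We allow all sequences of rounds accompanied by viable forecasts $S_0,S_1,\dots$ such that $T_{S_{j+1}}^\downarrow \in S_j$. By viability, they can be continued up to round~$t$ with arbitrarily large~$d$ at each step. Let $T_j = T_{S_j}$, and let $F^j_\sigma$ be the sets produced from~$T_j$. Put $\sigma_0 = \emptyset$ and $\sigma_{j+1} = \sigma_j \cup F^j_{\sigma_j}$. The string~$\rho^r$ of round~$j$ is the characteristic string of $\sigma_{j+1}$, of length~$c_j$.

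Consider a full play, and let $G_j = \sigma_{t+1} \setminus \sigma_j$. By downward induction, $G_{j+1}$ obeys $T_j$ for~$g_j$. Indeed, $G_{t+1}$ is empty. If the claim holds for~$j$, then $G_j$ obeys $T_j^-$ for~$f_j$ by~(G1). When $j > 0$, it then obeys $T_j^\downarrow \in S_{j-1}$ for~$g_{j-1}$, hence also the merge~$T_{j-1}$.

We check that the first $t$ rounds are legal. Condition (L1) is clear. The set $G_j = \sigma_{t+1} \cap [d_j,\infty)$ contains $a_j < c_j$ and obeys $T^-_j$ for~$f_j$, and $f_j$ determines~$\gamma_j$. This gives~(L4). For (L2), let $i \leq j < t$ and $e \leq d_i$, and suppose $\Theta(e,\rho^{\leq r}_j)$. Since $c_j \leq a_t \leq \max \sigma_{t+1}$, we have $\theta(e,\sigma_{t+1})$. By~(G2), $\theta(e,\sigma_{i+1})$ holds, and so does $\Theta(e,\rho^{\leq r}_i)$. Dropping the last round thus yields an $(r,t)$-strategy.
\end{proof}

\subsection{The first-order part}

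Recursive saturation turns the finite strategies into an infinite play, by the usual argument for closed games.

\begin{proposition}\label{prop:expansion}
There is a model of $\WKL_0 + \MRT$ with first-order part~$M$ which contains~$A$.
\end{proposition}
\begin{proof}
Consider sequences whose $i$th move is an $i$-move. Call them legal if they satisfy the conditions above, those concerning the index~$q$ being required only from move~$q$ on. Let $W_t(\eta)$ be the formula, with $t$ pairs of alternating quantifiers, which says that $\eta$ is legal and can be continued legally for $t$ more moves, whatever lower bound is imposed on~$d$ before each of them.

By Lemmas~\ref{lem:odd} and~\ref{lem:even}, there are $(r,t)$-strategies for all $r,t \in \omega$. So the empty sequence satisfies every~$W_t$. If $\eta$ satisfies every~$W_t$ and $x \in M$, then by recursive saturation, some one-step extension of~$\eta$ with $d \geq x$ satisfies every~$W_t$. As $M$ is countable, we obtain a legal sequence of length~$\omega$ in which the $d_i$ are cofinal. Let $X^q = \bigcup_i \rho^q_i$.

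By (L2), the bounded initial segments of $(X^{\leq q})'$ are $M$-finite, so $\IS_1(X^{\leq q})$ holds. Hence the sets which are $\Delta_1(X^{\leq q})$ for some~$q$ form a model of~$\RCA_0$. By (L3), for even~$q$, any two disjoint $\Sigma_1(X^{\leq q})$-sets are separated by a column of~$X^{q+1}$. So this model satisfies $\Sigma^0_1$-separation, hence $\WKL_0$ (see~\cite[Lemma IV.4.4]{simpson}).

Let $f : [M]^n \to k$ be in the model. For some even $q > 0$ and some~$e$, the set $\{\langle y,w \rangle : f(w) = y\}$ is the $e$th column of~$X^{q-1}$. Take $i \geq q$ such that $d_i > e,n,k$. By (L4), the set $X^q \cap [d_i,\infty)$ is unbounded, and each of its bounded initial segments has a $p^*$-marking on which $f$ is canonical. So $\MRT$ holds with $p = p^*$.
\end{proof}

\begin{proof}[Proof of Main Theorem~\ref{main:helly}]
By Proposition~\ref{prop:lower}, $\RCA_0 + \ART$ proves~$\HB$. Suppose $\RCA_0 + \HB$ does not prove $\forall X \varphi(X)$, with $\varphi$ arithmetic. Then there is a countable recursively saturated $(M,A)$ satisfying $\IS_1(A)$, $\neg\varphi(A)$, and $\HB$ with parameter~$A$. By Propositions~\ref{prop:expansion} and~\ref{prop:consequences}, it expands to a model of $\WKL_0 + \ART + \FS + \TS + \RRT$, in which $\forall X \varphi(X)$ fails. For the first-order part, use the same argument with $A = \emptyset$.
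\end{proof}

\begin{corollary}\label{cor:fragment}
The first-order part of $\RCA_0 + \ART$ is included in Peano arithmetic and in $\BS_m + \neg\IS_m$ for every $m \geq 2$, but in no~$\IS_m$. In particular, it is not finitely axiomatizable.
\end{corollary}
\begin{proof}
Peano arithmetic proves $\HB$ with $\ell = 1$.

Let $M \models \BS_m + \neg\IS_m$ be countable. Belanger's jump inversion theorem~\cite{belanger} (see also~\cite[Section 1]{fkwy}) states that if $M \models \BS_2$ and $(M,\emptyset' \oplus C) \models \BS^0_1$, then $C$ is $\Delta_2(A)$ for some~$A$ such that $(M,A) \models \BS_2(A)$. With $C = \emptyset^{(m-1)}$, the scheme $\IS_2(A)$ fails, so Main Theorem~\ref{main:bounding} applies.

Finally, let $K$ consist of the elements of a model of Peano arithmetic which are $\Sigma_{m+1}$-definable from a nonstandard~$c$. Then $K \models \IS_m$, and each element of~$K$ is $\Sigma_{m+1}$-definable from~$c$ in~$K$ (see~\cite[Chapter 10]{kaye}). Let $\psi(x,y)$ say that $x < c$ codes such a definition of~$y$. Every $y$ has some~$x$, and no $x$ serves two values of~$y$.

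Suppose $K$ expands to a model of $\RCA_0 + \ART$. Take $n,r,D$ for~$\psi$ as in Lemma~\ref{lem:determine}, and let $\ell_0$ be given by $\ART$ in dimension~$n$. Color each $n$-element set~$w$ by the values $D(\langle x,y \rangle,w)$ for $x < c$ and $y \leq r^{c\ell_0}$. On some infinite set~$H$, at most $\ell_0$ colors occur. By the finite pigeonhole principle, there are $y \neq y'$ such that $D(\langle x,y \rangle,\cdot)$ and $D(\langle x,y' \rangle,\cdot)$ agree on $[H]^n$ for all $x < c$. Then $\psi(x,y) \leftrightarrow \psi(x,y')$ for all $x < c$, a contradiction. This argument only used a first-order sentence true in~$K$, so $\RCA_0 + \ART$ refutes that sentence, while $\IS_m$ does not.
\end{proof}

\begin{thebibliography}{99}

\bibitem{belanger} D.~R. Belanger. Conservation theorems for the cohesiveness principle. Preprint, 2022.

\bibitem{cghj} P.~A. Cholak, M.~Giusto, J.~L. Hirst and C.~G. Jockusch. Free sets and reverse mathematics. In \emph{Reverse Mathematics 2001}, Lect. Notes Log. 21, pages 104--119, 2005.

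\bibitem{cjs} P.~A. Cholak, C.~G. Jockusch and T.~A. Slaman. On the strength of Ramsey's theorem for pairs. \emph{J. Symbolic Logic}, 66(1):1--55, 2001.

\bibitem{cp} P.~A. Cholak and L.~Patey. Thin set theorems and cone avoidance. \emph{Trans. Amer. Math. Soc.}, 373(4):2743--2773, 2020.

\bibitem{csy} C.~T. Chong, T.~A. Slaman and Y.~Yang. $\Pi^1_1$-conservation of combinatorial principles weaker than Ramsey's theorem for pairs. \emph{Adv. Math.}, 230(3):1060--1077, 2012.

\bibitem{cm} B.~F. Csima and J.~R. Mileti. The strength of the rainbow Ramsey theorem. \emph{J. Symbolic Logic}, 74(4):1310--1324, 2009.

\bibitem{fkwy} M.~Fiori-Carones, L.~A. Ko{\l}odziejczyk, T.~L. Wong and K.~Yokoyama. An isomorphism theorem for models of Weak K\"onig's Lemma without primitive recursion. arXiv:2112.10876.

\bibitem{hajek} P.~H\'ajek. Interpretability and fragments of arithmetic. In \emph{Arithmetic, Proof Theory, and Computational Complexity}, pages 185--196. Oxford University Press, 1993.

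\bibitem{hirst} J.~L. Hirst. \emph{Combinatorics in subsystems of second order arithmetic}. PhD thesis, Pennsylvania State University, 1987.

\bibitem{jockusch} C.~G. Jockusch. Ramsey's theorem and recursion theory. \emph{J. Symbolic Logic}, 37:268--280, 1972.

\bibitem{js} C.~G. Jockusch and R.~I. Soare. $\Pi^0_1$ classes and degrees of theories. \emph{Trans. Amer. Math. Soc.}, 173:33--56, 1972.

\bibitem{kaye} R.~Kaye. \emph{Models of Peano Arithmetic}. Oxford University Press, 1991.

\bibitem{ks} J.~Ketonen and R.~Solovay. Rapidly growing Ramsey functions. \emph{Ann. of Math.}, 113(2):267--314, 1981.

\bibitem{ky} L.~A. Ko{\l}odziejczyk and K.~Yokoyama. Some upper bounds on ordinal-valued Ramsey numbers for colourings of pairs. \emph{Selecta Math.}, 26(4):Paper No.~56, 2020.

\bibitem{lp} Q.~Le Hou\'erou and L.~Patey. Partition theorems for Ketonen-Solovay largeness: Hardy-like version. arXiv:2602.08778, 2026.

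\bibitem{lpy} Q.~Le Hou\'erou, L.~Levy Patey and K.~Yokoyama. $\Pi^0_4$ conservation of Ramsey's theorem for pairs. \emph{J. Lond. Math. Soc.}, 113(1):e70419, 2026. Corrected version: arXiv:2404.18974.

\bibitem{my} Y.~Miyata and K.~Yokoyama. Thin set theorem for arbitrarily many colors implies bounding. arXiv:2608.25339, 2026.

\bibitem{ovw} L.~Patey. The first-order part of the Ordered Variable Word theorem. arXiv:2610.27643, 2026.

\bibitem{py} L.~Patey and K.~Yokoyama. The proof-theoretic strength of Ramsey's theorem for pairs and two colors. \emph{Adv. Math.}, 330:1034--1070, 2018.

\bibitem{seetapun} D.~Seetapun and T.~A. Slaman. On the strength of Ramsey's theorem. \emph{Notre Dame J. Formal Logic}, 36(4):570--582, 1995.

\bibitem{simpson} S.~G. Simpson. \emph{Subsystems of Second Order Arithmetic}. Cambridge University Press, second edition, 2009.

\bibitem{ss} S.~G. Simpson and R.~L. Smith. Factorization of polynomials and $\Sigma^0_1$ induction. \emph{Ann. Pure Appl. Logic}, 31:289--306, 1986.

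\bibitem{wang} W.~Wang. Some logically weak Ramseyan theorems. \emph{Adv. Math.}, 261:1--25, 2014.

\end{thebibliography}

\end{document}
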